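\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Brauer categories and cycle covers]{Brauer categories and optimal algorithms for counting cycle covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of counting the cycle covers of a graph of pathwidth $w$, where a cover with $c$ cycles has an arbitrary fixed weight $f(c)\in\Q$. Under the Exponential Time Hypothesis, a single exponential algorithm exists if and only if $f$ satisfies a linear recurrence whose characteristic roots are integers. For each such $f$ we determine the optimal base of the exponential under the Strong Exponential Time Hypothesis. It equals $2+r+2n$ for a supergroup $\mathrm{OSp}(r|2n)$ which can be read off from the recurrence. For covers with exactly $j$ cycles the base is $4j+2$. We also obtain the corresponding classification for directed graphs, which includes the fermionants.
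\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Counting cycle covers}
A \emph{cycle cover} of a nonempty simple graph $G$ is a spanning $2$-regular subgraph $C$. We write $c(C)$ for its number of cycles. For a fixed function $f\colon\Z_{\geq1}\to\Q$ put
\[
Z_G(t)=\sum_C t^{c(C)},\qquad Z_f(G)=\sum_C f(c(C)).
\]
Special cases of $Z_f$ are the number of $2$-factors, the number of Hamiltonian cycles and the partition function $Z_G(\delta)$ of the fully packed loop model.

Suppose that $G$ comes with a path decomposition of width $w$. The obvious dynamic program records how a partial cover connects the vertices of the current bag. It computes $Z_G(t)$ in time $2^{O(w\log w)}|G|^{O(1)}$. Cygan et al.\ \cite{CNP} discovered that many connectivity problems have single exponential algorithms nevertheless. They also showed that maximizing the number of cycles in a cover has none, assuming the Exponential Time Hypothesis (ETH). Recall from \cite{IP} that ETH asks for an $\epsilon>0$ such that $3$-SAT with $N$ variables cannot be solved in time $O(2^{\epsilon N})$. Its strong form (SETH) excludes the running time $(2-\epsilon)^N(N+M)^{O(1)}$ for CNF formulas with $M$ clauses, for every $\epsilon>0$.

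Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN} count Hamiltonian cycles in time $6^w|G|^{O(1)}$. Building on \cite{CKN}, Curticapean--Lindzey--Nederlof \cite{CLN} proved that the base $6$ is optimal under SETH. For counting all $2$-factors the optimal base is $3$ by Marx--Sankar--Schepper \cite{MSS}.

These results leave open which weights $f$ admit a single exponential algorithm, and what the best base is. To our knowledge the optimal base was unknown already for covers with exactly two cycles, and for the loop model at $\delta=2$. We answer both questions for all $f$.

\subsection{The optimal base}
Let $\varphi_f\colon t\Q[t]\to\Q$ be the linear map $t^c\mapsto f(c)$, so that $Z_f(G)=\varphi_f(Z_G)$. The polynomials $p$ with $\varphi_f(t^cp)=0$ for all $c\geq1$ form an ideal of $\Q[t]$. Let $\chi_f$ be its monic generator, with $\chi_f=0$ for the zero ideal. Thus $\chi_f$ is the characteristic polynomial of the shortest linear recurrence satisfied by $f$. We call $f$ \emph{integral} if $\chi_f\neq0$ and all complex roots of $\chi_f$ are integers. We assume throughout that $f\neq0$.

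For $\delta\in\Z$ list the pairs $(r,n)\neq(0,0)$ of nonnegative integers with $r-2n=\delta$ in increasing order. Let $D(\delta,m)$ be the value of $r+2n$ at the $m$-th pair. Explicitly,
\[
D(\delta,m)=4(m-1)+\begin{cases}
4&\text{if $\delta=0$,}\\
|\delta|+2&\text{if $\delta$ is negative and odd,}\\
|\delta|&\text{otherwise.}
\end{cases}
\]
For integral $f$ with $\chi_f=\prod_\delta(t-\delta)^{m_\delta}$ we define
\[
\beta_f=2+\max_{\chi_f(\delta)=0}D(\delta,m_\delta).
\]

\begin{thmintro}\label{A}
Let $f$ be integral.
\begin{enumerate}
\item $Z_f(G)$ can be computed in time $\beta_f^{\,w}|G|^{O(1)}$.
\item Under SETH it cannot be computed in time $(\beta_f-\epsilon)^w|G|^{O(1)}$ for any $0<\epsilon<1$.
\end{enumerate}
\end{thmintro}

\begin{thmintro}\label{B}
Assume ETH, and suppose that $f$ is not integral.
\begin{enumerate}
\item $Z_f(G)$ cannot be computed in time $2^{O(w)}|G|^{O(1)}$.
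\item If $\chi_f\neq0$, it cannot be computed in time $2^{o(w\log w)}|G|^{O(1)}$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{C}
Under SETH the optimal base is $4j+2$ for counting covers with exactly $j$ cycles, $5$ for counting covers with an even number of cycles, and $4j+3$ for the moment $\sum_Cc(C)^j$. For $Z_G(\delta)$ with $\delta\in\Z\setminus\{0\}$ it is $|\delta|+4$ if $\delta$ is negative and odd, and $|\delta|+2$ otherwise.
\end{corintro}

Theorem \ref{B}, applied to $f(c)=\operatorname{Tr}_{\Q(\delta)/\Q}(\delta^c)$, shows that the exponent $w\log w$ is optimal for the loop model at every algebraic number $\delta\notin\Z$. All our lower bounds hold a fortiori for treewidth. We do not claim matching algorithms for that parameter.

\subsection{Tensor powers and registers}
The number $D(\delta,m)$ is the dimension of the natural representation of the $m$-th supergroup $\mathrm{OSp}(r|2n)$ of superdimension $\delta$. The same sequence of supergroups governs the thick ideals of Deligne's category $\operatorname{Rep}(O_\delta)$, see \cite{CH}. Our algorithm evaluates a mixed partition function in the sense of Regts--Sevenster \cite{RS}. It extends the methods of \cite{BCKN} and W{\l}odarczyk \cite{Wl}.

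The main work lies in the lower bounds. A vertex of a bag has degree $0$, $1$ or $2$ in a partial cover, so it behaves like the object $W=\one\oplus V\oplus\one$ of the Brauer category. A Schur functor of $V$ occurs in $W^{\otimes\ell}$ with large multiplicity, and we use the multiplicity space as a register which stores truth values. If every register closed up into cycles of its own, their number would grow with the input, and most weights $f$ would return zero. We therefore pass a single cable of strands through all registers. The whole construction then contributes one eigenvalue of the Gram matrix of the Brauer category, independently of the number of registers.

These eigenvalues were computed by Hanlon--Wales \cite{HW}. Schrijver \cite{Sch} used them to deduce integrality of the loop value from exponential rank growth, and the same decomposition of the space of matchings underlies the rank computation in \cite{CLN}. We take the grouping of variables from Lokshtanov--Marx--Saurabh \cite{LMS}. Gadgets with cancelling weights go back to Valiant \cite{Val}. Curticapean--Marx \cite{CM} used them to realize signatures while preserving pathwidth.

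\subsection{Directed graphs and fermionants}
Define $Z_f(G)$ in the same way for a directed graph without loops and parallel arcs, using covers by directed cycles. The width refers to the underlying graph. For $f(c)=(-k)^c$ one obtains, up to sign, the $k$-th \emph{fermionant} of the adjacency matrix. The hardness of such evaluations on general graphs was studied in \cite{BD} and \cite{MM}.

Let $\vec D(\delta,m)$ be the value of $r+n$ at the $m$-th pair $(r,n)\neq(0,0)$ of nonnegative integers with $r-n=\delta$. It is $|\delta|+2(m-1)$ for $\delta\neq0$, and $2m$ for $\delta=0$. For integral $f$ put $\vec\beta_f=2+2\max\vec D(\delta,m_\delta)$.

\begin{thmintro}\label{D}
For directed graphs, $Z_f$ is computable in polynomial time if $\chi_f=t+1$. For all other $f$, Theorems \ref{A} and \ref{B} hold with $\vec\beta_f$ in place of $\beta_f$. In particular the optimal base for the $k$-th fermionant is $2k+2$ for every integer $k\geq2$.
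\end{thmintro}

\section{The Brauer category}\label{sec:brauer}

\subsection{Matchings and idempotents}
The \emph{Brauer category} has objects $V^{\otimes k}$ for $k\geq0$, with $\one=V^{\otimes0}$. The morphisms $V^{\otimes k}\to V^{\otimes l}$ form the free $\Q[t]$-module on the perfect matchings of $k+l$ points. Composition glues matchings and replaces each closed loop by $t$. The tensor product is disjoint union. We also allow formal direct sums of objects.

The group algebra $\Q S_k$ acts on $V^{\otimes k}$. Let $x\mapsto x^*$ be its anti-involution inverting all permutations, which reads a diagram backwards. For a partition $\lambda$ of $k$, let $S^\lambda$ be the Specht module and $H_\lambda$ the product of the hook lengths. Then $d_\lambda=\dim S^\lambda=k!/H_\lambda$.

\begin{lem}\label{units}
There are elements $E_{ij}$, $1\leq i,j\leq d_\lambda$, in the block of $S^\lambda$ in $\Q S_k$ with $E_{ij}E_{i'j'}=\delta_{j,i'}E_{ij'}$, such that $e=E_{11}$ is nonzero and $e^*=e$. If $\lambda_1\geq2$, then $(1\,2)e=e$. The coefficients of the $E_{ij}$ have a common denominator and numerators of size $2^{O(k^4)}$, and can be computed in time $2^{O(k^4)}$.
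\end{lem}

\begin{proof}
Let $\rho$ be Young's seminormal form \cite[Chapter 3]{JK}, with the row reading tableau listed first. By the Schur relations the elements
\[
E_{ij}=\frac{d_\lambda}{k!}\sum_{g\in S_k}\rho(g^{-1})_{ji}\,g
\]
are matrix units. A real diagonal matrix conjugates $\rho$ to an orthogonal representation. Hence $\rho(g^{-1})_{11}=\rho(g)_{11}$ and $e^*=e$. If $\lambda_1\geq2$, then $(1\,2)$ fixes the first basis vector. The matrix of a simple transposition has at most two nonzero entries in each row, each of the form $1$, $1/d$ or $1-1/d^2$ with $0<|d|<k$. Every $g$ is a product of at most $k^2$ simple transpositions, which gives the bounds.
\end{proof}

For even $k>0$ let $M_k$ be the $\Q$-span of the perfect matchings on $k$ points. For a partition $\mu$ of $k/2$ write $2\mu=(2\mu_1,2\mu_2,\dots)$ and
\[
P_\mu(t)=\prod_{(i,j)\in\mu}(t+2j-i-1).
\]
Here $(i,j)$ is the box in row $i$ and column $j$. The following is the result of \cite{HW} mentioned above, see also \cite[VII.2]{Mac} and \cite{ZJ}.

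\begin{thm}\label{gram}
We have $M_k=\bigoplus_{\mu\vdash k/2}S^{2\mu}$. Consider the matrix whose entry at two matchings is $t^c$, where $c$ is the number of loops in their union. It acts on $S^{2\mu}$ by the scalar $P_\mu(t)$.
\end{thm}

An element $\nu\in M_k$ defines morphisms $\nu\colon\one\to V^{\otimes k}$ and $\nu^*\colon V^{\otimes k}\to\one$. Let $\lambda=2\mu$, and choose a matching whose image $\nu$ under $e$ is nonzero. Then
\begin{equation}\label{norm}
e\nu=\nu,\qquad \nu^*\nu=|\nu|^2P_\mu(t),
\end{equation}
where $|\nu|^2>0$ is the sum of the squares of the coefficients of $\nu$.

\subsection{Hook partitions}

\begin{defi}
A polynomial $P\in t\Q[t]$ is \emph{visible} if $\varphi_f(t^jP)\neq0$ for some $j\geq0$. Equivalently, $P/t$ is not a multiple of $\chi_f$.
\end{defi}

If $\chi_f\neq0$ one can take $j<\deg\chi_f$, because $j\mapsto\varphi_f(t^jP)$ satisfies the recurrence given by $\chi_f$.

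\begin{lem}\label{visible}
If $f$ is not integral, then every $P_\mu$ is visible. Suppose that $\delta\in\Z$ is a root of $\chi_f\neq0$ of multiplicity $m$, and let $(r,n)$ be the pair defining $D(\delta,m)$. Then $P_\mu$ is visible whenever $\mu_{r+1}\leq n$.
\end{lem}

\begin{proof}
The first claim holds since $P_\mu$ is nonzero and has only integer roots. The factors $t-\delta$ of $P_\mu/t$ correspond to the boxes $(r'+1,n'+1)\neq(1,1)$ of $\mu$ with $r'-2n'=\delta$. These pairs increase in both coordinates, and the box of the $m$-th pair is not in $\mu$. So there are at most $m-1$ such factors.
\end{proof}

\begin{lem}\label{hooks}
Fix $r,s\geq0$ with $D=r+s>0$. The partition $\lambda=((s+h)^r,s^h)$ of $k=rs+hD$ satisfies $H_\lambda\leq (h!)^Dh^{O(1)}$ as $h\to\infty$.
\end{lem}

\begin{proof}
The boxes of the $r\times s$ rectangle contribute at most $k^{rs}$. The remaining boxes form $r$ rows and $s$ columns of length $h$. Each of these contributes at most $(h+D)!$.
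\end{proof}

\section{Superalgebras and dynamic programming}\label{sec:algo}

Fix $r$ \emph{even} and $n$ \emph{odd} colours, and suppose that each vertex of $G$ has a list of colours. For a cycle $\gamma$ let $r(\gamma)$ and $n(\gamma)$ be the numbers of even and odd colours which occur in the lists of all its vertices.

\begin{prop}\label{lists}
The sum $\sum_C\prod_{\gamma\in C}(r(\gamma)-2n(\gamma))$ can be computed in time $(2+r+2n)^w|G|^{O(1)}$.
\end{prop}

\begin{proof}
Attach to a vertex $v$ a supercommutative algebra $A_v$. Its basis consists of even elements $1$ and $\omega_v$, an even element $x_{v,i}$ for each even colour $i$ in the list, and odd elements $\xi_{v,j},\bar\xi_{v,j}$ for each odd colour $j$ in the list. The only nonzero products of two basis elements different from $1$ are
\[
x_{v,i}^2=\omega_v,\qquad \xi_{v,j}\bar\xi_{v,j}=-\bar\xi_{v,j}\xi_{v,j}=\omega_v.
\]
Generators for colours outside the list are read as zero. In the super tensor product of the $A_v$ form the product of even elements
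\begin{equation}\label{product}
\prod_{uv\in E(G)}\Bigl(1+\sum_ix_{u,i}x_{v,i}+\sum_j(\bar\xi_{u,j}\xi_{v,j}+\bar\xi_{v,j}\xi_{u,j})\Bigr).
\end{equation}
The terms contributing to $\prod_v\omega_v$ are the cycle covers with a permitted colour on each cycle and an orientation on each cycle of odd colour. A cycle of even colour contributes $1$. An oriented cycle contributes $-1$, since
\[
(\bar\xi_1\xi_2)(\bar\xi_2\xi_3)\cdots(\bar\xi_l\xi_1)=-\omega_1\cdots\omega_l.
\]
So the desired sum is the coefficient of $\prod_v\omega_v$ in \eqref{product}.

Run through the path decomposition and store an element of the tensor product over the current bag. Multiply by the factor of an edge when both endpoints are first present. Take the coefficient of $\omega_v$ when $v$ leaves the bag. We store at most $(2+r+2n)^{w+1}$ integers of polynomial length, and each factor has a bounded number of terms.
\end{proof}

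\begin{proof}[Proof of Theorem \ref{A}(1)]
The function $f$ is a rational linear combination of the functions $c\mapsto\binom cj\delta^{c-j}$, which are zero for $c<j$. Here $0\leq j<m_\delta$ for $\delta\neq0$, and $1\leq j\leq m_0$ for $\delta=0$. It is enough to treat one of them.

Take $r_0$ even and $n_0$ odd \emph{base colours}, where $r_0-2n_0=\delta$ and $r_0+2n_0$ is minimal. For $\delta=0$ there are none. Add $j$ \emph{palettes}, each with two even colours and one odd colour. In total we have $r+2n=r_0+2n_0+4j\leq D(\delta,m_\delta)$.

Order the vertices and choose $v_1<\dots<v_j$. The list of $v_i$ consists of the first even colour of the $i$-th palette. The list of any other vertex $v$ consists of the base colours and of all palettes $i$ with $v_i<v$. A cycle avoiding all $v_i$ has weight $\delta$, since a full palette contributes $2-2=0$. A cycle through $v_i$ has weight $1$ if $v_i$ is its least vertex and it contains no other chosen vertex. Otherwise it has weight $0$. Summing Proposition \ref{lists} over the at most $|G|^j$ choices thus gives each cover with $c$ cycles the weight $\binom cj\delta^{c-j}$.
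\end{proof}

\section{Networks and registers}\label{sec:networks}

\subsection{Basic definitions}

\begin{defi}
A \emph{diagram} on a finite set of \emph{ports} assigns to each port a state in $\{0,1,2\}$, and specifies a perfect matching of the ports in state $1$. A \emph{network} $\cN$ is a linearly ordered finite set of nodes. Each node has a set of ports and a \emph{signature}, which is an integer combination of diagrams on these ports. All ports are paired by \emph{wires}, and every wire joins two different nodes.

A choice of one diagram at each node is \emph{compatible} if the two states on every wire add up to $2$. The matchings then join to closed loops. The \emph{value} $Z_\cN(t)$ is the sum, over all compatible choices, of the product of the coefficients and $t^c$, where $c$ is the number of loops.
\end{defi}

We write signatures as sums of diagrams with coefficients $\pm1$, allowing repetitions. The \emph{size} of $\cN$ is the total number of these \emph{terms}. Its \emph{arity} is the largest number of ports of a node. A wire is \emph{alive} at its two nodes and at all nodes between them. The \emph{width} is the largest number of wires alive at a node. An \emph{anchor} is a wire which has state $1$ in all terms of both its nodes.

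Let $W=\one\oplus V\oplus\one$, with summands numbered $0,1,2$. A morphism between tensor powers of $W$ with rational coefficients defines a signature, after clearing denominators. The summand $i$ gives the state $i$ at an output port and the state $2-i$ at an input port. Joining outputs to inputs by wires is then composition in the Brauer category.

\subsection{Encoding a formula}
Fix a partition $\lambda=2\mu$ of $k$ and an integer $\ell\geq k$. A \emph{label} is a pair $a=(\sigma,i)$, where $\sigma\in\{0,1,2\}^\ell$ has exactly $k$ entries $1$ and $1\leq i\leq d_\lambda$. The number of labels is
\begin{equation}\label{labels}
L=\binom\ell k2^{\ell-k}d_\lambda.
\end{equation}
Let $\iota_\sigma$ and $\pi_\sigma$ be the inclusion and the projection of the summand $V^{\otimes k}$ of $W^{\otimes\ell}$ given by $\sigma$. The morphisms $u_a=\iota_\sigma E_{i1}$ and $v_a=E_{1i}\pi_\sigma$ satisfy
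\begin{equation}\label{readwrite}
v_bu_a=\delta_{a,b}\,e.
\end{equation}
We think of $W^{\otimes\ell}$ as a register, with $u_a$ writing and $v_a$ reading the label $a$.

\begin{prop}\label{encode}
Assume $\kappa=\lfloor\log_2L\rfloor\geq1$. From a CNF formula $\Phi$ with $N$ variables and $M$ clauses one can construct, in time $2^{O(\ell^4)}(N+M)^{O(1)}$, a network $\cN$ with an anchor, of arity $O(\ell)$ and of width at most $\ell N/\kappa+O(\ell)$, such that
\[
Z_\cN(t)=\alpha\cdot\#\Phi\cdot P_\mu(t).
\]
Here $\#\Phi$ is the number of satisfying assignments and $\alpha\in\Q_{>0}$.
\end{prop}

\begin{proof}
Choose an odd integer $s$ with $N/\kappa\leq s\leq N/\kappa+2$. After adding unused variables, split the variables into $s$ groups of size $\kappa$. Identify the assignments of a group with a fixed set of $2^\kappa$ labels. All sums below run over this set. Put $u=\sum_au_a$ and $v=\sum_av_a$. Let $\mathrm{cup}\colon\one\to V^{\otimes k}\otimes V^{\otimes k}$ join the $i$-th points of the two factors for all $i$, and let $\mathrm{cap}$ be its mirror image. We use $s$ registers, and the following nodes in the given order.

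\emph{Initial nodes.} The first node is $\nu$ from \eqref{norm}. Its $k$ wires lead to a node $u$, whose output is register $1$. Any of these $k$ wires is an anchor. For $1\leq i\leq(s-1)/2$, a node $(u\otimes u)\circ\mathrm{cup}$ creates the registers $2i$ and $2i+1$.

\emph{Clause nodes.} For each clause we apply one node to each of the registers $1,\dots,s$ in turn. Consecutive nodes share one more wire, on which the two summands $\one$ of $W$ stand for false and true. The node on register $i$ is $\sum_au_av_a\otimes F_a$. Here $F_a$ sends the incoming truth value to true if $a$, as an assignment of the $i$-th group, satisfies the clause. Otherwise $F_a$ keeps the truth value. For $i=1$ the incoming value is fixed to be false. For $i=s$ we keep only the terms with outgoing value true.

\emph{Final nodes.} For $1\leq i\leq(s-1)/2$ we apply $\mathrm{cap}\circ(v\otimes v)$ to the registers $2i-1$ and $2i$. To register $s$ we apply $\nu^*v$.

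Expand all sums. By \eqref{readwrite}, a term vanishes unless each register carries the same label throughout. The surviving terms correspond to the satisfying assignments. In each of them every register contributes the morphism $e$. The cups and caps join the registers to a single cable of $k$ strands. It starts at $\nu$, runs alternately forwards and backwards through the registers, and ends at $\nu^*$. Its value is
\[
\nu^*\,e\,e^*e\cdots e^*e\,\nu=|\nu|^2P_\mu(t)
\]
by Lemma \ref{units} and \eqref{norm}. The unused variables and the clearing of denominators only change $\alpha$. At most $\ell s+O(\ell)$ wires are alive at any node. The time bound follows from Lemma \ref{units}.
\end{proof}

\section{From networks to graphs}\label{sec:graphs}

The aim of this section is the following reduction. It is an identity of polynomials, so it applies to all weights $f$ at once.

\begin{prop}\label{realize}
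Let $\cN$ be a network with an anchor, of width $w$ and arity $p$. In time polynomial in $p$ and the size of $\cN$, one can compute rational numbers $\alpha_i$ and simple graphs $G_i$ with path decompositions of width $w+O(p)$, such that $Z_\cN(t)=\sum_i\alpha_iZ_{G_i}(t)$.
\end{prop}

We pass through multigraphs with edge weights and constraints. Cycles of length two are allowed there. The weight of a cover is the product of its edge weights, and unspecified weights are $1$. A \emph{constraint} is a pair of edges of which a cover has to use exactly one. A \emph{forced edge} is a path of length two whose middle vertex has no other neighbours, so that every cover contains it.

\subsection{The bus}\label{bus}
Take a vertex for each wire of $\cN$. For the anchor take two vertices, one for each of its nodes. Join these two by a chain of \emph{pieces}, called the \emph{bus}. Each piece has two terminals $z,z'$. Forced edges join consecutive pieces, and join the ends of the chain to the two anchor vertices. A cover therefore uses exactly one further edge at each terminal. There are three kinds of pieces.
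\begin{itemize}
\item A \emph{selector} consists of parallel edges $zz'$. Exactly one of them is used.
\item A \emph{detour} through an existing vertex $u$ consists of the edges $zz'$, $zu$, $uz'$. A cover uses either the first one or the other two.
\item A \emph{toggle} has two inner vertices $q,q'$ and is the union of the paths $zqq'z'$ and $zq'qz'$. A cover uses one of these paths. In the first case we say that the toggle is \emph{on}. We call $zq,q'z'$ its \emph{on-edges} and $zq',qz'$ its \emph{off-edges}.
\end{itemize}
In every cover the bus is traversed by a single path between the anchor vertices.

For each node we put a selector on the bus. It has one edge $s_T$ for each term $T$, weighted by the sign of $T$. For each term $T$ we then create a set $E_T$ of edges. Every pair in the matching of $T$ gives a new edge in $E_T$ between the corresponding wire vertices. Every port in state $2$ gives a new detour through its wire vertex $u$, and we put the edge $zu$ into $E_T$.

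Finally we add $\max(1,|E_T|)$ toggles for $T$ and impose the following constraints. Pair $s_T$ with an off-edge of the first toggle. Pair an on-edge of each toggle but the last with an off-edge of the next one. Pair the $i$-th edge of $E_T$ with the remaining off-edge of the $i$-th toggle. Each edge lies in at most one constraint, and the two edges of a constraint have no common vertex.

The constraints say that the toggles of $T$ are on, and the edges of $E_T$ are used, exactly when $s_T$ is used. So a cover is determined by one term at each node. The degree of a wire vertex other than the anchor vertices is the sum of the two states on its wire. Covers therefore correspond to compatible choices of terms. Their cycles correspond to the loops, since the bus merely lengthens the loop through the anchor. The weighted sum of $t^{c(C)}$ is thus $Z_\cN(t)$.

Arrange the bus node by node, with the selector first and then the pieces of each term. Take one bag for each term. It contains the wire vertices alive at the node, both anchor vertices, the terminals of the selector, the $O(p)$ vertices created for the term, and $O(1)$ neighbouring vertices of the bus. This is a path decomposition of width $w+O(p)$.

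\subsection{Removing the constraints}

\begin{lem}\label{xor}
A constraint can be replaced by a graph of bounded size with weights $\pm1$. This multiplies the weighted sum of $t^{c(C)}$ by $2$.
\end{lem}

\begin{proof}
Let $aa'$ and $bb'$ be the two edges, and delete them. Add vertices $\hat a,\hat a',\hat b,\hat b',x,y$ and forced edges $\hat a\hat b$, $\hat a'\hat b'$ and $xy$. Add the four \emph{outer} edges $u\hat u$ for $u\in\{a,a',b,b'\}$, where $a\hat a$ and $b\hat b$ inherit the weights of $aa'$ and $bb'$. Join each of $\hat a,\hat a',\hat b,\hat b'$ to both $x$ and $y$. Give the edges $\hat by$ and $\hat b'x$ the weight $-1$.

A cover uses exactly one unforced edge at each of the six new vertices. So $x$ and $y$ are joined to two different vertices among $\hat a,\hat a',\hat b,\hat b'$, and the other two use their outer edges. A given pair can be joined to $x,y$ in two ways, and both give the same number of cycles. The two weights add up to $2$ for the pairs $\{\hat a,\hat a'\}$ and $\{\hat b,\hat b'\}$. They add up to $0$ for the other four pairs.

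For the pair $\{\hat b,\hat b'\}$ all new vertices lie on one path from $a$ to $a'$. For the pair $\{\hat a,\hat a'\}$ they lie on one path from $b$ to $b'$. These are the two alternatives allowed by the constraint.
\end{proof}

Applying this to all constraints adds $O(p)$ vertices to each bag. The resulting graph is simple, since all parallel edges were constrained. Every edge of weight $-1$ has an endpoint at which a forced edge ends.

\subsection{Removing the weights}\label{weights}
Suppose that such an edge $uv$ has a positive integer weight $h$ instead. Replace it by $h$ paths $um_iv$. For each $i$ insert a detour through $m_i$ into a forced edge of the bus which belongs to the same term. A cover either takes this detour or uses the path $um_iv$. It uses at most one of the $h$ paths, because a forced edge ends at $u$ or $v$. The detours do not affect the number of cycles. Hence the weighted sum is unchanged. Treating the new vertices one detour at a time increases the width by $O(1)$.

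\begin{proof}[Proof of Proposition \ref{realize}]
Apply Section \ref{bus} and Lemma \ref{xor}, and replace the weight $-1$ by a variable $h$. The weighted sum of $t^{c(C)}$ is a polynomial in $h$ whose degree is at most the number $K$ of edges. For $h=1,\dots,K+1$ we have just written it as $Z_{G_h}(t)$, where $G_h$ is a simple graph of the required width. Lagrange interpolation expresses its value at $h=-1$ as a rational combination of these polynomials.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Suppose that $P_\mu$ is visible, say $\varphi_f(t^jP_\mu)\neq0$. Given a formula $\Phi$, apply Propositions \ref{encode} and \ref{realize}, and add $j$ disjoint triangles to every graph. We obtain graphs $G_i$ with
\begin{equation}\label{final}
\sum_i\alpha_iZ_f(G_i)=\alpha\cdot\#\Phi\cdot\varphi_f(t^jP_\mu),\qquad w\leq\frac{\ell N}{\kappa}+O(\ell).
\end{equation}
The left hand side is nonzero if and only if $\Phi$ is satisfiable. The construction takes time $2^{O(\ell^4)}(N+M+j)^{O(1)}$.

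\begin{proof}[Proof of Theorem \ref{A}(2)]
Choose a root $\delta$ with $\beta_f=D+2$, where $D=D(\delta,m_\delta)=r+2n$. For even $h$ take
\[
\mu=((n+h/2)^r,n^h),\qquad\lambda=2\mu=((2n+h)^r,(2n)^h),\qquad\ell=k+2h.
\]
Then $P_\mu$ is visible by Lemma \ref{visible}, and $\ell=h\beta_f+O(1)$. We use \eqref{labels}, the inequality $(2h)!\leq4^h(h!)^2$, Lemma \ref{hooks} and Stirling's formula to obtain
\[
L=\frac{\ell!\,4^h}{(2h)!\,H_\lambda}\geq\frac{\ell!}{(h!)^{D+2}}\,h^{-O(1)}\geq\beta_f^{\,\ell}\,h^{-O(1)}.
\]
We can therefore fix $h$ so large that $(\beta_f-\epsilon)^{\ell/\kappa}<2$. Now $\ell$ and $j$ are constants, and the numbers $Z_f(G_i)$ have polynomial length. By \eqref{final}, an algorithm with base $\beta_f-\epsilon$ decides satisfiability in time $(\beta_f-\epsilon)^{\ell N/\kappa}(N+M)^{O(1)}$. This contradicts SETH.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
All $P_\mu$ are visible by Lemma \ref{visible}. Let $\lambda=2\mu$ be the square $(h^h)$ with $h$ even, and let $\ell=k=h^2$. All hook lengths are less than $2h$, so
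\[
L=d_\lambda\geq\frac{k!}{(2h)^k}\geq(h/6)^k,\qquad \frac\kappa\ell\geq\log_2h-3.
\]
We apply \eqref{final} to instances of $3$-SAT, where $M=O(N^3)$.

For (1) let $h$ be a large constant. An algorithm with running time $2^{O(w)}|G|^{O(1)}$ has outputs of at most this length. Together with the arithmetic in \eqref{final}, it solves $3$-SAT in time $2^{O(N/\log h)}N^{O(1)}$. The constant in the first exponent does not depend on $h$, which contradicts ETH.

For (2) take $h=\Theta(N^{1/10})$ and try all $j<\deg\chi_f$. Then $\ell^4=o(N)$, so there are $2^{o(N)}$ graphs, each of size $2^{o(N)}$. They have width $w=O(N/\log N)$. An algorithm with running time $2^{o(w\log w)}|G|^{O(1)}$ would thus solve $3$-SAT in time $2^{o(N)}$.
\end{proof}

Corollary \ref{C} follows, since $\chi_f$ equals $t^j$, $t^2-1$, $(t-1)^{j+1}$ and $t-\delta$ in its four cases.

\section{Directed cycle covers}\label{sec:directed}

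We now prove Theorem \ref{D}. If $\chi_f=t+1$, then $f$ is a multiple of $(-1)^c$, and $Z_G(-1)$ is the determinant of the adjacency matrix up to sign. We assume from now on that $\chi_f\neq t+1$. Most steps carry over with the changes described below. The exception is Lemma \ref{xor}, whose proof reverses a path.

\subsection{The algorithm}
In Proposition \ref{lists}, give each even colour two even generators with $x_{v,i}\bar x_{v,i}=\omega_v$ and $x_{v,i}^2=\bar x_{v,i}^2=0$. Then $\dim A_v\leq2+2(r+n)$. An arc $u\to v$ gets the factor
\[
1+\sum_i\bar x_{u,i}x_{v,i}+\sum_j\bar\xi_{u,j}\xi_{v,j},
\]
and a cycle $\gamma$ gets the weight $r(\gamma)-n(\gamma)$. Use $|\delta|$ base colours, and palettes with one even and one odd colour. The proof of Theorem \ref{A}(1) then gives the base $\vec\beta_f$.

\subsection{Registers}
We work with oriented matchings and with $W=\one\oplus V\oplus V^*\oplus\one$. A state is now a subset of $\{\mathrm{in},\mathrm{out}\}$. It records which arcs of the wire vertex are supplied by the node. A diagram matches the ports in state $\{\mathrm{out}\}$ with those in state $\{\mathrm{in}\}$. Compatibility means that the two states on each wire are complementary.

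Let $\lambda$ be any partition of $k$ with $\lambda_1\geq2$, and let $\ell\geq2k$. We replace the cable $V^{\otimes k}$ by $U=V^{\otimes k}\otimes(V^*)^{\otimes k}$. The summands $U$ of $W^{\otimes\ell}$ and the matrix units of $\Q[S_k\times S_k]$ give
\[
L=\frac{\ell!\,2^{\ell-2k}}{k!\,k!\,(\ell-2k)!}\,d_\lambda^2
\]
labels, for which \eqref{readwrite} holds with $e\otimes e$ in place of $e$. The cup and the cap on $U\otimes U$ join the $i$-th copy of $V$ in either factor to the $i$-th copy of $V^*$ in the other. Let $\nu\colon\one\to U$ join the $i$-th copy of $V$ to the $i$-th copy of $V^*$, followed by $e\otimes1$. Let $\nu^*\colon U\to\one$ be its mirror image, oriented accordingly.

In the network of Proposition \ref{encode}, $k$ parallel strands now run through all registers and return. They only meet copies of $e=e^*$. So the value of the cable is the closure of $e=\sum_ge_gg$, namely
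\[
\sum_ge_gt^{c(g)}=\frac{d_\lambda}{k!}\,\vec P_\lambda(t),\qquad \vec P_\lambda(t)=\prod_{(i,j)\in\lambda}(t+j-i).
\]
Indeed, the central element $\sum_gt^{c(g)}g$ acts on $S^\lambda$ by $\vec P_\lambda(t)$, see \cite{Ju}. The formula follows on multiplying it by $e$ and taking the coefficient of the identity.

Thus Proposition \ref{encode} holds with $\vec P_\lambda$ in place of $P_\mu$. The first two wires leaving $\nu$ always carry $V$. Since $(1\,2)e=e$, the signature $\nu$ is symmetric in these two wires. We use the first of them as the anchor.

\subsection{Removing the constraints}
Construct the graph of Section \ref{bus} with every piece oriented from $z$ to $z'$. A toggle contains both arcs between $q$ and $q'$. A forced arc is the only arc leaving its tail and the only arc entering its head.

Insert a directed path into each of the two symmetric wires, directly after $\nu$ and before the bus. We call these paths the \emph{lanes} $1$ and $2$. They will visit all constraints, term by term. Consider the two lanes together with a further strand, numbered $0$. We put
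\[
\tau=(0\,1),\qquad S=1+(1\,2)
\]
in the group algebra permuting these three strands. The operator $S$ is realized by all four arcs from a vertex on each lane to the next vertex on each lane.

\begin{lem}\label{dirxor}
A constraint can be replaced by a directed graph of bounded size with weights in $\{\pm1,\pm2,\pm3\}$, at the cost of applying $32S$ to the lanes.
\end{lem}

\begin{proof}
Let $a\to a'$ and $b\to b'$ be the two arcs, and delete them. On the lanes we place the following, in this order: a copy of $S$, two arcs $c\to c'$ and $d\to d'$ on lane $1$, a second copy of $S$, four \emph{spare} arcs on lane $1$, and a third copy of $S$. They are separated by forced arcs.

Add vertices $x,y,x',y'$ and all four arcs from $\{x,y\}$ to $\{x',y'\}$. Put $\eta_a=\eta_c=1$ and $\eta_b=\eta_d=-1$. For $u\in\{a,b,c,d\}$ add arcs $u\to x$ and $x'\to u'$ of weight $1$, and arcs $u\to y$ and $y'\to u'$ of weight $\eta_u$. The new arcs leaving $a$ and $b$ are also multiplied by the weights of the deleted arcs. We suppress these two factors.

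Now modify each of the four arcs $u\to v$ from $\{x',y'\}$ to $\{a',b'\}$, using a separate spare arc $g\to g'$. If its weight was $\eta$, change it to $3\eta$. Add an arc $u\to g'$ of weight $-2\eta$ and an arc $g\to v$ of weight $1$. A cover uses either $g\to g'$ or both added arcs. So the effect is to apply $3-2\tau$ to the arc $u\to v$ and lane $1$ whenever the unmodified arc would be used.

Two different vertices $u_1,u_2$ send arcs to $x$ and $y$. Exchanging $x$ and $y$ does not change the connections, so the two possibilities combine to the factor $\eta_{u_1}+\eta_{u_2}$. Only the pairs $\{a,c\}$ and $\{b,d\}$ survive.

Take the pair $\{a,c\}$. Then $c\to c'$ is unused and $d\to d'$ is used. Hence $x'$ and $y'$ lead to $c'$ and to one of $a',b'$, and exactly one modified arc is involved. Exchanging $x'$ and $y'$ gives the factor $2$ in the case of $a'$, and $0$ in the case of $b'$. We are left with a strand $0$ from $a$ to $a'$. The four arcs from $\{x,y\}$ to $\{x',y'\}$ apply $1+\tau$ to this strand and lane $1$. The pair $\{b,d\}$ gives a strand from $b$ to $b'$ in the same way, with the factor $(-2)^2$. In both cases the operator on the three strands is
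\[
4\,S(3-2\tau)S(1+\tau)S.
\]

The element $J=(0\,1)+(0\,2)$ commutes with $S$, and
\[
S^2=2S,\qquad S\tau S=JS,\qquad J^2S=(2+J)S.
\]
Our operator therefore equals $8(3-J)(2+J)S=32S$. In particular it is the identity on strand $0$.
\end{proof}

Since $S\nu=2\nu$, each constraint multiplies the weighted sum by $64$. The lanes and the new graphs add $O(p)$ vertices to each bag. We remove the weights as in Section \ref{weights}, where now at most one of the paths $u\to m_i\to v$ is used automatically. There are five weights different from $1$, so we interpolate in five variables. This proves Proposition \ref{realize} for our directed networks.

\begin{proof}[Proof of Theorem \ref{D}]
It remains to choose the partitions in Section \ref{sec:lower}. The factors $t-\delta$ of $\vec P_\lambda/t$ come from the boxes $(r'+1,n'+1)\neq(1,1)$ with $r'-n'=\delta$. So Lemma \ref{visible} holds for $\vec P_\lambda$ and $\vec D$.

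Let $f$ be integral, and let $(r,n)$ be a pair at which the maximum $D=r+n$ in the definition of $\vec\beta_f$ is attained. As $\chi_f\neq t+1$, we can choose $(r,n)\neq(0,1)$. For $h\geq2$ the partition $\lambda=((n+h)^r,n^h)$ then has $\lambda_1\geq2$, and $\vec P_\lambda$ is visible. With $\ell=2k+2h=h\vec\beta_f+O(1)$, Lemma \ref{hooks} gives
\[
L\geq\frac{\ell!}{(h!)^2H_\lambda^2}\geq\vec\beta_f^{\,\ell}\,h^{-O(1)}.
\]
If $f$ is not integral, take $\lambda=(h^h)$ and $\ell=2k$, so that $L\geq(h/6)^\ell$. In both cases the proofs in Section \ref{sec:lower} apply, with directed triangles.
\end{proof}

\begin{rem}
The lanes explain why the determinant is the only exception. The polynomial $\vec P_\lambda$ is divisible by $t+1$ exactly when $\lambda_1\geq2$. So $\chi_f=t+1$ is the only case in which no visible cable contains a symmetric pair of strands.
\end{rem}

\appendix

\section{A small example}

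For $k=4$ the Gram matrix of Theorem \ref{gram} has entries $t^2$ on the diagonal and $t$ elsewhere. The sum of the three matchings spans $S^{(4)}$ and has eigenvalue $P_{(2)}=t(t+2)$. The vector
\[
\nu=2\,\{12,34\}-\{13,24\}-\{14,23\}
\]
lies in $S^{(2,2)}$ and satisfies $\nu^*\nu=6t^2-6t=6P_{(1,1)}(t)$. Since $d_{(2,2)}=2$, a register on four wires which are all in state $1$ stores one bit.

For $f=1$ the polynomial $t(t-1)$ is not visible. This reflects that the number of ways to complete a partial $2$-factor depends only on the degrees. For Hamiltonian cycles, $\varphi_f$ extracts the coefficient of $t$, and $\varphi_f(\nu^*\nu)=-6$. Two registers with separate cables would give $\varphi_f(36t^2(t-1)^2)=0$. With a common cable the value remains $-6$ for any number of registers.

\end{document}
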